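\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{{\cal S}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Interacting Nodal--Line Semimetals.\\
Construction of the Ground State in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct the ground state of weakly interacting lattice fermions in three dimensions whose Fermi set is a curve protected by chiral symmetry. The results are nonperturbative, concern a given Hamiltonian without counterterms, and are uniform down to zero temperature. All static susceptibilities are bounded, there is no long--range order, and the self--energy is $C^r$ in frequency and momentum for every $r<5/2$. Regular nodal lines persist as the exact singular set of the interacting propagator. The only geometric input is a bound on the volume of energy shells, so the lines may be straight and may cross or shrink to points. The results apply to the half--filled Hubbard model on the diamond lattice, on the hyperhoneycomb lattice and on rhombohedral graphite.
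\end{abstract}

\section{Introduction}

Herring observed in 1937 that two energy bands of a crystal can touch along entire curves in the Brillouin zone, and that symmetry can make such a contact robust \cite{Herring}. When the curve lies at the Fermi energy, one speaks of a {\em nodal--line semimetal} \cite{BHB}. Nearest--neighbour hopping at half filling produces this situation on the diamond lattice, in rhombohedral graphite \cite{McClure} and on the hyperhoneycomb lattice \cite{MUG}. The line nodes of unconventional superconductors are of the same type.

In mean--field theory, the response to a repulsion $U$ is decided by the density of states $\rho$. An antiferromagnetic gap $\Delta$ has to solve
\begin{equation}\label{eq:mf}
1=U\int dE\,\frac{\rho(E)}{2\sqrt{E^2+\Delta^2}} .
\end{equation}
For a Fermi surface $\rho(0)>0$, and there is a solution for every $U>0$. Near a nodal line $\rho(E)\sim|E|$, and there is none until $U$ exceeds a threshold. Studies of the many--body problem by low--order renormalization group equations and other approximations also predict a stable weak--coupling phase \cite{SAST,SS,SN,Roy}. The question has two parts, because the line may be destroyed even if no order appears. In the model recently studied in \cite{Med}, order sets in at a finite $U$, but the second order self--energy already breaks an unprotected line into points.

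Mathematical constructions at zero temperature in dimensions $d\ge2$ have mostly dealt with isolated Fermi {\em points}. They cover graphene \cite{GM}, bilayer graphene \cite{GJ}, lattices with magnetic flux \cite{K1,K2} and Weyl semimetals \cite{M,GMP}. There the relevant part of the self--energy is described by finitely many parameters. An extended Fermi set moves by an unknown function, and the kinematics of the interaction depends on its shape. The two--dimensional Fermi liquid of \cite{FKT} was constructed with counterterms and sectors, for strictly convex, asymmetric Fermi curves. In three dimensions there are results to all orders of perturbation theory for Fermi surfaces \cite{FST1,FST4,FS}, and partial nonperturbative bounds at positive temperature \cite{DMR}. To our knowledge, the stability of a nodal line has not been proven for any model. We prove it here for lines protected by chiral symmetry.

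Let $c_\bx=(c_{\bx,m})_{1\le m\le N}$, $\bx\in(\Z/L\Z)^3$, be fermionic annihilation operators, and let
$$
H=\sum_{\bx,\by}c^*_\bx\, h(\bx-\by)\,c_\by+U\sum_\bx v_\bx .
$$
A {\em local} operator is a polynomial in finitely many $c,c^*$, and $O_\bx$ is the translate of $O$ by $\bx$. We always take $L$ large enough to accommodate the local operators under discussion. The Fourier transform of the hopping matrix is denoted $h(\bk)$, $\bk\in\T^3$. Fix a diagonal matrix $\Gamma$ with entries $\Gamma_m=\pm1$, and let $\Theta$ be the antilinear $*$--automorphism with $\Theta(c_{\bx,m})=\Gamma_mc^*_{\bx,m}$. Fix also a group $G$, possibly trivial, of unitary $N\times N$ matrices, acting by $c_\bx\mapsto uc_\bx$.

For $k=(k_0,\bk)\in\R\times\T^3$, call a matrix function $F(k)$ {\em symmetric} if
\begin{equation}\label{eq:sym}
F(k)^*=F(-k_0,\bk)=-\Gamma F(k)\Gamma,\qquad uF(k)=F(k)u\quad\hbox{for }u\in G .
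\end{equation}
Let $\cS$ be the space of $C^2$ Hermitian matrix functions $g(\bk)$ that anticommute with $\Gamma$ and commute with $G$. If $F$ is symmetric and $C^2$, then $F(0,\cdot)\in\cS$. Write $s(B)$ for the smallest singular value of a matrix $B$.

\medskip\noindent
{\bf Hypothesis V. }{\em There are $a\in(\frac95,2]$, $\delta>0$ and $C$ such that
$$
\Vol\{\bk\in\T^3\mid s(g(\bk))\le E\}\le CE^a
$$
for all $E>0$ and all $g\in\cS$ with $\|g-h\|_{C^2}\le\delta$.}
\medskip

Let $\langle\cdot\rangle$ be the Gibbs state at inverse temperature $\beta$. Put $O(t)=e^{tH}Oe^{-tH}$ and $\langle O;O'\rangle=\langle OO'\rangle-\langle O\rangle\langle O'\rangle$. The two--point function is
$$
S_{\beta,L}(k)=\int_0^\beta dt\sum_\bx e^{ik_0t-i\bk\cdot\bx}\,\langle c_\bx(t)c^*_0\rangle .
$$
It is defined at the {\em allowed} momenta, $k_0\in\frac\pi\beta(2\Z+1)$ and $\bk\in\frac{2\pi}L\Z^3$.

\begin{theorem}\label{thm:main}
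Assume that
\begin{itemize}
\item[$\circ$] $h$ is a trigonometric polynomial and belongs to $\cS$,
\item[$\circ$] $v$ is local, self--adjoint, commutes with the particle number, and is invariant under $\Theta$ and $G$,
\item[$\circ$] Hypothesis V holds.
\end{itemize}
Let $2<r<\frac52(a-1)$. There are $U_0>0$ and $C$ such that the following holds for all real $U$ with $|U|\le U_0$ and all $L\ge\beta\ge1$.
\begin{enumerate}
\item There is a symmetric function $\Sigma_{\beta,L}$ on $\R\times\T^3$ with $\|\Sigma_{\beta,L}\|_{C^r}\le C|U|$ such that, at all allowed momenta,
$$
S_{\beta,L}(k)=\big(h(\bk)-ik_0+\Sigma_{\beta,L}(k)\big)^{-1}.
$$
\item For all even local operators $O,O'$ there is a constant $C_{O,O'}$, independent of $\beta$ and $L$, with
$$
\sum_\bx(1+|\bx|)^{r-2}\Big(|\langle O_\bx;O'\rangle|+\int_0^\beta dt\,|\langle O_\bx(t);O'\rangle|\Big)\le C_{O,O'} .
$$
\item As $\beta\to\infty$ with $L\ge\beta$, the Gibbs states converge to a translation invariant ground state, and $\Sigma_{\beta,L}$ converges locally uniformly to a symmetric function $\Sigma\in C^r$. Let $S=(h-ik_0+\Sigma)^{-1}$ and $h_U=h+\Sigma(0,\cdot)\in\cS$. Then
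$$
\tfrac23\le\|S(k)\|\,\sqrt{k_0^2+s(h_U(\bk))^2}\le2
$$
wherever the square root is nonzero.
\end{enumerate}
\end{theorem}

In item 2, the operators need not respect any symmetry of $H$. Thus the magnetic, charge, bond and pairing susceptibilities are bounded at every wave vector, and there is no long--range order in any of these channels. The threshold $U_0$ depends on $h$ only through the constants in Hypothesis V and through bounds on the size and range of the hopping.

For the half--filled Hubbard model on a bipartite lattice with $n$ sites of each sublattice per cell, one has
\begin{equation}\label{eq:bip}
h=\begin{pmatrix}0&A^*\\A&0\end{pmatrix}\otimes{\bf 1}_{\rm spin},\qquad
v=\sum_{\hbox{\scriptsize sites of a cell}}(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12).
\end{equation}
Here $\Gamma$ is the sublattice sign and $G=SU(2)$. The nodal set is the zero set of $f=\det A:\T^3\to\mathbb C\cong\R^2$. We call a zero of $f$ {\em regular} if $df$ has rank two there. We call it a {\em fold} if $df$ has rank one and, after multiplying $f$ by a phase so that $d\im f=0$, the Hessian of $\im f$ is nondegenerate on $\ker d\re f$. At a fold, two nodal lines cross or a nodal loop has shrunk to a point.

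\begin{corollary}\label{cor:hub}
If every zero of $\det A$ is regular or a fold, then Theorem \ref{thm:main} applies to the model \eqref{eq:bip}, with any $r\in(2,\frac52)$. This includes the diamond lattice, the hyperhoneycomb lattice and rhombohedral graphite.

Suppose that $\det A$ has zeros and that they are all regular. Then, for small $|U|$, the set ${\cal N}_U=\{\bk\mid\det h_U(\bk)=0\}$ is a finite union of closed $C^r$ curves, isotopic to ${\cal N}_0$ and within distance $C|U|$ of it. Moreover
$$
C^{-1}\le\|S(k)\|\,\big(|k_0|+{\rm dist}(\bk,{\cal N}_U)\big)\le C .
$$
\end{corollary}

The proof is organized as follows. Section \ref{sec:vol} verifies Hypothesis V in the examples. It also shows how the volume of a shell controls the decay of a propagator supported there. Section \ref{sec:flow} contains the multiscale analysis, and Appendix \ref{ap:A} reviews the estimate for a single integration step.

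Convergence at the energy scale $\ga$ is governed by the product of the Gram bound of the propagator, which is $\ga^a$, and its $L^1$ norm. Multiplying the supremum of the propagator by the space--time volume $\ga^{-4}$ gives the $L^1$ bound $\ga^{a-4}$. The product is then $\ga^{2a-4}$, which is not small for a line. But the shell volume also controls the $L^2$ norm. The Cauchy--Schwarz inequality then gives the $L^1$ bound $\ga^{(a-5)/2}$, and the product becomes $\ga^{(3a-5)/2}$, about $\ga^{1/2}$ for a line. This estimate uses neither the location nor the curvature of the line. We can therefore absorb the whole quadratic part of the effective interaction into the propagator at every step. It remains to keep that part small in $C^2$, so that Hypothesis V continues to apply. This is where $a>\frac95$ is needed.

The other tools are known. Power counting by shell volumes, including shells around nondegenerate critical points, is developed in \cite{FST1,FS}. Scale--dependent matrix propagators, Gevrey cutoffs and stretched exponential weights are used for Fermi points in \cite{K1,K2}, which are the closest works in technique. The determinant and tree estimates are those of \cite{SW,PS,BP}.

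The criterion \eqref{eq:mf} suggests that $a>1$ should suffice, which we do not prove. We make no claim of analyticity in $U$. We use only symmetries that act within a cell, so the model of \cite{Med} is not treated.

\section{Volume bounds and decay of propagators}\label{sec:vol}

\subsection{Shells around singular nodal lines}

The following lemma is the logarithmic bound at a two--dimensional Van Hove point \cite[Section 2.2]{FS}, in a form that is uniform under $C^2$ perturbations.

\begin{lemma}\label{le:plane}
Let $D\subset\R^2$ be a square with sides parallel to the axes, and let $B={\rm diag}(\pm1,\pm1)$. If $g\in C^2(D)$ is real and $\|\nabla^2g-B\|\le\frac12$ on $D$, then
$$
\Vol\{p\in D\mid|g(p)|\le E\}\le C_DE(1+|\log E|)\qquad\hbox{for }0<E\le1 .
$$
\end{lemma}

\begin{proof}
We have $\frac12|p-p'|\le|\nabla g(p)-\nabla g(p')|\le\frac32|p-p'|$. Hence the set $\{|\nabla g|\le2\varrho\}$ has diameter at most $8\varrho$. In particular, $\{|\nabla g|\le\sqrt E\}$ has area $O(E)$. The rest of $D$ is covered by $O(1+|\log E|)$ dyadic regions $\{\varrho\le|\nabla g|\le2\varrho\}$.

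At each point of such a region, $|\partial_ig|\ge\varrho/2$ for $i=1$ or $i=2$. On a line parallel to the $i$th axis, $\partial_ig$ is strictly monotone. So $|\partial_ig|\ge\varrho/2$ holds on at most two intervals, and in each of them $|g|\le E$ holds on a length at most $4E/\varrho$. The lines that meet the region lie in a strip of width $8\varrho$. Each region therefore contributes at most $128E$.
\end{proof}

\begin{proposition}\label{pr:fold}
Let every zero of $f\in C^2(\T^3,\mathbb C)$ be regular or a fold. There are $\delta>0$ and $C$ such that, for all $\tilde f$ with $\|\tilde f-f\|_{C^2}\le\delta$ and all $0<E\le1$,
$$
\Vol\{|\tilde f|\le E\}\le CE^2(1+|\log E|).
$$
\end{proposition}

\begin{proof}
By compactness it suffices to work near one point, and to consider small $E$. If $f\neq0$ at the point, the set is empty there. Near a regular zero, $\re\tilde f$, $\im\tilde f$ and a suitable linear function are coordinates, with Jacobian bounded above and below uniformly in $\tilde f$. This gives the bound $CE^2$.

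At a fold, multiply $f$ by a phase and make an affine change of variables, so that the point is $0$, $d\re f(0)=dk_1$, $d\im f(0)=0$, and the Hessian of $\im f$ in $(k_2,k_3)$ at $0$ is ${\rm diag}(\pm1,\pm1)$. For small $\delta$ and $(y,k_2,k_3)$ in a small fixed cube, the equation $\re\tilde f=y$ has a solution $k_1=\phi(y,k_2,k_3)$. It is bounded in $C^2$, $\partial_y\phi$ is close to $1$, and $\partial_2\phi$, $\partial_3\phi$ are small.

Put $g_y(k_2,k_3)=\im\tilde f(\phi,k_2,k_3)$. Its Hessian differs from that of $\im\tilde f$ in $(k_2,k_3)$ by terms that each contain a small factor $\partial_2\phi$, $\partial_3\phi$ or $\partial_1\im\tilde f$. So Lemma \ref{le:plane} applies to $g_y$. Now integrate over $|y|\le E$.
\end{proof}

\noindent{\bf Example. }Honeycomb layers in rhombohedral stacking have $n=1$ and
$$
A(\bk)=t(1+e^{ik_1}+e^{ik_2})+t'e^{ik_3},\qquad t>0,\ t'\ge0 .
$$
Small $t'$ describes graphite, $t'=t$ is the diamond lattice, and $t'>3t$ gives an insulator. Suppose that $A=0$ and that $dA$ has rank less than two. Then $te^{ik_1}$, $te^{ik_2}$ and $t'e^{ik_3}$ lie on a line through the origin. Their sum is $-t$, so they are real. This forces $t'=t$ or $t'=3t$.

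For $t'=t$ the points in question are $(\pi,\pi,0)$ and its permutations. In terms of the displacement $p$ from this point,
$$
A/t=i(p_3-p_1-p_2)+\tfrac12(p_1^2+p_2^2-p_3^2)+O(|p|^3).
$$
On the plane $p_3=p_1+p_2$ the quadratic form equals $-p_1p_2$. For $t'=3t$ the only zero is $(0,0,\pi)$, where
$$
A/t=i(p_1+p_2-3p_3)-\tfrac12(p_1^2+p_2^2-3p_3^2)+O(|p|^3).
$$
On the plane $3p_3=p_1+p_2$ the quadratic form is negative definite. All these points are folds. Since Hypothesis V is an open condition on $h$, a single $U_0$ will work for all $t'$ in any bounded interval, across both Lifshitz transitions.

\medskip\noindent{\bf Example. }The hyperhoneycomb lattice has $n=2$ and
$$
A=t\begin{pmatrix}1+e^{ik_1}&1\\e^{ik_3}&1+e^{ik_2}\end{pmatrix}.
$$
For $|k_1|,|k_2|\le\pi$, the determinant vanishes when $4\cos\frac{k_1}2\cos\frac{k_2}2=1$ and $k_3=\frac12(k_1+k_2)$. The first function has a nonzero gradient on this level set and does not depend on $k_3$. So all zeros are regular.

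\subsection{Dressed shells}

Hypothesis V is assumed from now on. We write $K_0(k)=h(\bk)-ik_0$.

\begin{lemma}\label{le:shell}
Let $K=K_0+\Sigma$, with $\Sigma$ symmetric and $\|\Sigma\|_{C^2}\le\min\{\delta,\frac12\}$. Put $g=h+\Sigma(0,\cdot)$. Then $s(K(k))$ is even in $k_0$, has a Lipschitz constant $\ell\ge1$ that depends only on $h$, and satisfies
\begin{equation}\label{eq:sK}
\Big|s(K(k))-\sqrt{k_0^2+s(g(\bk))^2}\Big|\le\tfrac12|k_0| .
\end{equation}
For all $E>0$, the set $\{s(K)\le E\}$ has volume at most $CE^{1+a}$. If $L\ge\beta$, it contains at most $C\beta L^3E^{1+a}$ allowed momenta.
\end{lemma}

\begin{proof}
Evenness follows from \eqref{eq:sym}, and $s$ is $1$--Lipschitz in the operator norm. Since $g$ is Hermitian and $\|K-(g-ik_0)\|\le\frac12|k_0|$, we get \eqref{eq:sK}. Hence $s(K)\le E$ implies $|k_0|\le2E$ and $s(g)\le2E$, and Hypothesis V gives the volume bound.

If the set contains an allowed momentum, then $E\ge\pi/(2\beta)$. The cell of sides $\frac{2\pi}\beta,\frac{2\pi}L,\frac{2\pi}L,\frac{2\pi}L$ centred at that momentum then lies in $\{s(K)\le CE\}$. These cells do not overlap.
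\end{proof}

\subsection{From volume to decay}

We discretize time with a small step $\eps$ such that $\beta/\eps$ is an even integer, and keep only the allowed momenta with $|k_0|<\pi/\eps$. Kernels $F(x)$, $x=(t,\bx)\in\eps\Z\times\Z^3$, are $\beta$--antiperiodic in $t$ and $L$--periodic in $\bx$. By $\int dx$ we mean $\eps$ times the sum over one period, and $|x|$ is the $\ell^1$ distance to the origin on the torus. A kernel and its {\em symbol}
$$
F(k)=\int dx\,e^{ik_0t-i\bk\cdot\bx}F(x)
$$
are denoted by the same letter.

To {\em interpolate} a symbol to all real $k$, we take the sum in this formula over the box $|t|\le\beta/2$, $|x_i|\le L/2$, with a factor $\frac12$ for each coordinate on the boundary. The box is invariant under reflections, so interpolation preserves \eqref{eq:sym}.

For a smooth matrix function put
$$
[F]_\rho(k)=\sum_{\alpha\in\mathbb N_0^4}\frac{\rho^{|\alpha|}}{(\alpha!)^2}\|\partial^\alpha F(k)\|,\qquad[F]'_\rho(k)=[F]_\rho(k)-\|F(k)\| .
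$$
Note that $[F]'_\rho\le(\rho/\tilde\rho)[F]_{\tilde\rho}$ for $\rho\le\tilde\rho$.

\begin{lemma}\label{le:gev}
\begin{itemize}
\item[(a)] Pointwise in $k$, $[F\tilde F]_\rho\le[F]_\rho[\tilde F]_\rho$. If $\|F^{-1}\|\,[F]'_\rho\le\frac12$ at $k$, then $[F^{-1}]_\rho\le2\|F^{-1}\|$ at $k$.
\item[(b)] An interpolated symbol obeys $[F]_{\rho/16}(k)\le\int dx\,e^{\sqrt{\rho|x|}}\|F(x)\|$.
\item[(c)] Let $F$ be smooth on $(\R/\frac{2\pi}\eps\Z)\times\T^3$, and let $F(x)$ be the kernel determined by its values at the allowed momenta. For $0<\rho\le1$ and $0\le\nu\le1$,
$$
\int dx\,(1+|x|)^\nu e^{\sqrt{\rho|x|}}\|F(x)\|\le C\rho^{-2-\nu}\big\|[F]_{8\rho}\big\|_{L^2}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Leibniz rule, $[\cdot]_\rho(k)$ is an algebra norm on formal Taylor series at $k$. Invert $F$ by a Neumann series around its constant term.

(b) Use $\sum_ny^n/(n!)^2\le e^{2\sqrt y}$ in each of the four coordinates, and then $\sum_i\sqrt{|x_i|}\le2\sqrt{|x|}$.

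(c) By Poisson summation, $F(x)$ is a signed sum of translates of the inverse Fourier transform $F_\infty$ of $F$ on $\eps\Z\times\Z^3$. So it suffices to prove the bound for $F_\infty$. Since $(2n)!\ge(n!)^2$,
$$
e^{2\sqrt{\rho|x|}}\le16\prod_i\cosh\sqrt{4\rho|x_i|}\le16\sum_\alpha\frac{(4\rho)^{|\alpha|}}{(\alpha!)^2}|x^\alpha| .
$$
Plancherel's theorem gives
$$
\big\|e^{2\sqrt{\rho|x|}}F_\infty\big\|_{L^2}\le C\sum_\alpha2^{-|\alpha|}\big\|[F]_{8\rho}\big\|_{L^2}.
$$
The $L^2$ norm of $(1+|x|)^\nu e^{-\sqrt{\rho|x|}}$ is at most $C\rho^{-2-\nu}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The flow to zero temperature}\label{sec:flow}

\subsection{The functional integral}\label{sec:int}

Let $\mu_D$ be the Grassmann Gaussian measure with $\int\psi(x)\bar\psi(y)\,d\mu_D=D(x-y)$. Let $D_0$ be the free two--point function restricted to the time grid, with the mean of its two one--sided limits as the value at $t=0$. Summing a geometric series gives
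$$
D_0(k)=\tfrac\eps2\coth\big(\tfrac\eps2K_0(k)\big).
$$

Every local operator $O$ arises from a unique Grassmann polynomial by replacing $\bar\psi,\psi$ with $c^*,c$ and antisymmetrizing each product. We write $O(x)$ for this polynomial, translated to $x$. For antisymmetrized products, Wick's theorem uses exactly the equal--time value of $D_0$ chosen above. Hence the Taylor coefficients in $U$ of
$$
\int d\mu_{D_0}\,e^{-U\int dz\,v(z)}\,O(x)O'(y)
$$
are Riemann sums for the terms of the Dyson series. By Lemma \ref{le:det}, the $n$th coefficient is at most $C^{n+1}/n!$, where $C$ depends on $\beta$ and $L$ but not on $\eps$. So, as $\eps\to0$, the normalized Grassmann expectations at distinct times converge boundedly to the time--ordered Gibbs expectations. It suffices to prove bounds that are uniform in $\eps$.

To generate correlations, we add Grassmann fields $\zeta_i,\bar\zeta_i$, $i=1,2$, which are never integrated. With $J_i(x)=\bar\zeta_i(x)\zeta_i(x)$ and a small $\tau\ge0$, put
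$$
W_0=\int dx\,\big(Uv(x)+\tau J_1(x)O(x)+\tau J_2(x)O'(x)\big).
$$

The source--free part of $W_0$ is invariant under translations, under $G$, and under constant phase rotations. Self--adjointness of $v$ makes it invariant under the antilinear, order--reversing map $\psi(t,\bx)\leftrightarrow\bar\psi(-t,\bx)$. The symmetry $\Theta$ makes it invariant under the antilinear, order--preserving map $\psi_m(x)\leftrightarrow\Gamma_m\bar\psi_m(x)$. On a quadratic form $\bar\psi Q\psi$, the last two maps act by
$$
Q(k)\mapsto Q(-k_0,\bk)^*\qquad\hbox{and}\qquad Q(k)\mapsto-\Gamma Q(k)^*\Gamma .
$$
So the invariant quadratic forms are those with a symmetric symbol. Convolution with a Gaussian measure whose covariance is symmetric preserves all of these invariances.

\subsection{The scale decomposition}

Put $\kappa=\frac12(3a-5)$. The assumption on $r$ says that $2<r<a+\kappa$. Choose $\nu$ and $\eta$ with
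$$
r-a<\nu<\kappa,\qquad0<3\eta<\min\{\kappa-\nu,\ a+\nu-r\},
$$
and put $b=a-3\eta$. Then $\nu>r-2>0$ and, since $a-\kappa\ge\frac32$,
\begin{equation}\label{eq:exp}
b+\nu>r,\qquad b-1>\nu .
\end{equation}
Fix $M\ge128$ with $M^\eta\ge32$. For $j\ge0$ let
$$
\ga_j=M^{-j},\qquad\rho_j=c_0\ga_{j+1},\qquad w_j(d)=(1+d)^\nu e^{\sqrt{\rho_jd}},
$$
where $c_0>0$ is a small constant chosen below. Constants $C$ may depend on all of these parameters, but not on $j$, $\eps$, $\beta$, $L$ or $U$.

Step $j$ of the flow will produce a symmetric quadratic kernel $Q_j$. The inductive hypothesis before step $j$ is
\begin{equation}\label{eq:ind}
\int dx\,w_i(|x|)\|Q_i(x)\|\le q\ga_i^b\qquad\hbox{for }0\le i<j ,
\end{equation}
with $q$ small. The symbols $Q_i(k)$ are interpolated. For $1\le p\le3$ we have $d^p\le C\ga_i^{\nu-p}w_i(d)$. If $|\cdot|_r$ denotes the H\"older seminorm of order $r-2$ of the second derivatives, it follows that
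\begin{equation}\label{eq:Qreg}
\|Q_i\|_\infty\le q\ga_i^b,\qquad|Q_i|_r\le Cq\ga_i^{b+\nu-r},\qquad\sum_{i<j}\|Q_i\|_{C^2}\le Cq .
\end{equation}
Without the factor $(1+d)^\nu$ in the weight, the last sum would not be bounded uniformly in $j$. With it, Lemma \ref{le:shell} applies to
$$
K_j=K_0+\sum_{i<j}Q_i,\qquad s_j(k)=s(K_j(k)).
$$

Let $\theta(y)=\min\{1,\max\{0,2-y\}\}$. Fix a probability density on $\R^4$ that is even in $k_0$, is supported in the unit ball, and is of Gevrey class two. Let $\varphi_j$ be its rescaling to the ball of radius $\ga_j/(2\ell)$. Define the scalar cutoff
$$
X_{j+1}=\theta(s_j/\ga_{j+1})*\varphi_{j+1}.
$$
It is even in $k_0$. It equals $1$ where $s_j\le\frac12\ga_{j+1}$ and $0$ where $s_j\ge\frac52\ga_{j+1}$. Letting the derivatives act on $\varphi_{j+1}$ shows that $[X_{j+1}]_{8\rho_j}\le2$ if $c_0$ is small.

For $k_0\ne0$, the covariance $D_j$ that remains before step $j$ is split as
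$$
D_j=C_j+D'_j,\qquad D'_j=X_{j+1}K_j^{-1}.
$$
Once $Q_j$ is known, we set
\begin{equation}\label{eq:Dnew}
D_{j+1}=(1+D'_jQ_j)^{-1}D'_j=X_{j+1}(K_j+X_{j+1}Q_j)^{-1}.
\end{equation}
Both $K_j$ and $K_j+X_{j+1}Q_j$ are of the form $(\hbox{Hermitian})-ik_0+O(q|k_0|)$. So all of these inverses exist, and all of these covariances are symmetric. By \eqref{eq:sK}, $X_j$ vanishes for $|k_0|\ge5\ga_j$. Hence $D_j=0$ at every allowed momentum as soon as $5\ga_j<\pi/\beta$.

\begin{proposition}\label{pr:cov}
There are $q_0>0$ and $C$ such that, if \eqref{eq:ind} holds with $q\le q_0$, then $C_j$ extends smoothly to $k_0=0$ and $[C_j]_{8\rho_j}\le C/\ga_j$. Moreover, $C_j$ has the determinant bound $C\ga_j^{a/2}$ in the sense of Appendix \ref{ap:A}, and
\begin{equation}\label{eq:alpha}
\alpha_j:=\int dx\,w_j(|x|)\sum_{m,n}|C_{j,mn}(x)|\le C\ga_j^{(a-5)/2-\nu}.
\end{equation}
\end{proposition}

\begin{proof}
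Lemma \ref{le:gev}(b) gives $[Q_i]_{\rho_i/16}\le q\ga_i^b$. For $i<j$ we have $8\rho_j\le\rho_i/16$. Since $b>1$,
\begin{equation}\label{eq:Kder}
[K_j]'_{8\rho_j}\le C_h\rho_j+128\sum_{i<j}M^{i-j}q\ga_i^b\le\tfrac1{16}\ga_{j+1},
\end{equation}
provided that first $c_0$ and then $q_0$ are chosen small. Here $C_h$ depends only on $h$.

{\it Case 1: $j\ge1$.} Put $E_j=K_j-(1-X_j)Q_{j-1}$, so that $D_j=X_jE_j^{-1}$ by \eqref{eq:Dnew}. For small $q_0$,
$$
|s_j-s_{j-1}|\le\tfrac1{16}\ga_{j+1},\qquad[(1-X_j)Q_{j-1}]_{8\rho_j}\le3q\ga_{j-1}^b\le\tfrac1{16}\ga_{j+1}.
$$
The first inequality shows that $X_j=1$, and hence $E_j=K_j$, on the support of $X_{j+1}$. Therefore
$$
C_j=(X_j-X_{j+1})E_j^{-1}.
$$
On the support of $X_j-X_{j+1}$ we have $\frac12\ga_{j+1}\le s_j\le3\ga_j$. Hence, on this set, $\|E_j^{-1}\|\le4/\ga_{j+1}$ and $[E_j]'_{8\rho_j}\le\ga_{j+1}/8$. Lemma \ref{le:gev}(a) gives
$$
[C_j]_{8\rho_j}\le32\,\ga_{j+1}^{-1}\;1(s_j\le3\ga_j).
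$$
By Lemma \ref{le:shell},
$$
\frac1{\beta L^3}\sum_k\|C_j(k)\|\le C\ga_j^a,\qquad\big\|[C_j]_{8\rho_j}\big\|_{L^2}\le C\ga_j^{(a-1)/2}.
$$
The first inequality and Lemma \ref{le:det}(a) give the determinant bound. The second and Lemma \ref{le:gev}(c) give \eqref{eq:alpha}.

{\it Case 2: $j=0$.} For $|k_0|\le\pi/\eps$ write
$$
C_0=(1-X_1)K_0^{-1}+(D_0-K_0^{-1}).
$$
On the support of $1-X_1$ we have $s_0\ge\max\{\frac12\ga_1,|k_0|\}$. By \eqref{eq:Kder} and Lemma \ref{le:gev}(a), the norm $[\cdot]_{8\rho_0}$ of the first term is at most $C/(1+|k_0|)$.

The second term is $\eps\Phi(\eps K_0)$, where $\Phi(z)=\frac12\coth\frac z2-\frac1z$ is analytic for $|z|<2\pi$. For small $\eps$ we have $\|\eps K_0\|\le4$ on a complex neighbourhood of fixed width of the region considered. Cauchy's estimates bound the norm of the second term by $C\eps\le C'/(1+|k_0|)$.

Near $k_0=\pm\pi/\eps$ we have $C_0=D_0$, so $C_0$ is smooth and periodic. Lemma \ref{le:gev}(c) gives $\alpha_0\le C$. Finally, Lemma \ref{le:shell} and a dyadic decomposition in $s_0$ give
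$$
\frac1{\beta L^3}\sum_k\|D'_0(k)\|\le C\sum_{n\ge0}2^n2^{-n(1+a)}\le C .
$$
By Lemma \ref{le:det}, $C_0=D_0-D'_0$ has a uniform determinant bound.
\end{proof}

\subsection{The effective interactions}

Given $W_j$, define $W'_j$, without constant term, by $\mu_{C_j}*e^{-W_j}={\rm const}\;e^{-W'_j}$. Decompose it as
\begin{equation}\label{eq:split}
W'_j=F_j(J)+\bar\psi Q_j\psi+W_{j+1}.
\end{equation}
Here $F_j$ collects all terms without $\psi,\bar\psi$, and $\bar\psi Q_j\psi$ is the quadratic term without sources. By Section \ref{sec:int}, $Q_j$ is symmetric. Every monomial of $W_{j+1}$ has at least two $\psi$--type fields and at least four fields in total.

Completing the square gives, for any polynomial $P$,
\begin{align}
\mu_{D'_j}*\big(e^{-\bar\psi Q_j\psi}P\big)(\bar\psi,\psi)&=\det(1+D'_jQ_j)\,e^{-\bar\psi Q_j(1+D'_jQ_j)^{-1}\psi}\notag\\
&\quad\times(\mu_{D_{j+1}}*P)\big(\bar\psi(1+Q_jD'_j)^{-1},(1+D'_jQ_j)^{-1}\psi\big).\label{eq:square}
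\end{align}
For noninvertible $D'_j$ this follows by continuity. We iterate \eqref{eq:split} and \eqref{eq:square} until $D_j$ vanishes at the allowed momenta. From then on $F_j=Q_j=0$. The result is
\begin{equation}\label{eq:gen}
\int d\mu_{D_0}\,e^{-W_0}={\rm const}\;e^{-\sum_jF_j(J)},
\end{equation}
with a nonzero constant that does not depend on the sources.

Choose $\la_0$ so large that the determinant bound of Proposition \ref{pr:cov} is at most $\la_j/4$, where
$$
\la_j=\la_0\ga_j^{a/2},\qquad\la'_j=\la_0\ga_j^{a/2-\eta}.
$$
Let $\|\cdot\|_j$ be the norm of Appendix \ref{ap:A} with decay weight $w_j$, field weight $\la_j$ for $\psi,\bar\psi$, and field weight $\la'_j$ for $\zeta,\bar\zeta$. Put $\omega=\|W_0\|_0$. Then $\omega\le C|U|+C_{O,O'}\tau$.

\begin{proposition}\label{pr:flow}
There is $\omega_0>0$, independent of $O$ and $O'$, such that for $\omega\le\omega_0$ the flow is defined for all $j$ and
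\begin{equation}\label{eq:Wbd}
\|W_j\|_j\le\omega\,\ga_j^{2a-3\eta}.
\end{equation}
The bound \eqref{eq:ind} holds for all $j$, with $q=C|U|$.
\end{proposition}

\begin{proof}
We prove \eqref{eq:Wbd} and \eqref{eq:ind} together by induction, at first with $q=C_1\omega\le q_0$. By Proposition \ref{pr:cov},
$$
\alpha_j\la_j^{-2}\|W_j\|_j\le C\omega\,\ga_j^{\kappa-\nu-3\eta}\le\tfrac1{256}
$$
if $\omega_0$ is small. Lemma \ref{le:step} applies. So the norm of $W'_j$, with decay weight $w_j$ and field weights $\la_j/2$ and $\la'_j/2$, is at most $2\|W_j\|_j$. For the quadratic term this gives
$$
\int dx\,w_j(|x|)\|Q_j(x)\|\le C_N\la_j^{-2}\|W_j\|_j\le C_1\omega\,\ga_j^b ,
$$
where $C_N$ depends only on $N$ and $C_1=C_N\la_0^{-2}$.

Now change the field weights to $\la_{j+1}$ and $\la'_{j+1}$. A monomial of $W_{j+1}$ with $m$ fields of type $\psi$ and $m'$ fields of type $\zeta$ has $m\ge2$ and $m+m'\ge4$. Its weight is multiplied by
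$$
(2M^{-a/2})^m(2M^{-a/2+\eta})^{m'}\le16M^{-2a+2\eta}.
$$
Since $w_{j+1}\le w_j$ and $M^\eta\ge32$, we get $\|W_{j+1}\|_{j+1}\le M^{-2a+3\eta}\|W_j\|_j$. This completes the induction.

The kernels $Q_j$ do not depend on the sources. To bound them we may take $\tau=0$, and then $\omega\le C|U|$.
\end{proof}

We choose $U_0$ so that the interaction contributes at most $\omega_0/2$ to $\omega$. We then fix $\tau>0$, depending on $O$ and $O'$, so that $\omega\le\omega_0$. Let $\tau F_j^{(1)}$ be the kernel of the term of $F_j$ that is linear in $J_1$, and let $\tau^2F_j^{(2)}(x-y)$ be the kernel of $J_1(x)J_2(y)$. The bound on $W'_j$ gives
\begin{align}
\tau|F_j^{(1)}|&\le C(\la'_j)^{-2}\|W_j\|_j\le C\ga_j^{a-\eta},\label{eq:F1}\\
\tau^2\int dx\,w_j(|x|)|F_j^{(2)}(x)|&\le C(\la'_j)^{-4}\|W_j\|_j\le C\ga_j^{\eta}.\label{eq:F2}
\end{align}

\subsection{The self--energy}

In this subsection the sources are zero. Define $\sigma_j=0$ for all large $j$ and, going downwards in $j$,
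\begin{equation}\label{eq:sigma}
\sigma'_j=Q_j+\sigma_{j+1},\qquad\sigma_j=\sigma'_j(1-C_j\sigma'_j)^{-1}.
\end{equation}
These are functions of real $k$.

\begin{proposition}\label{pr:self}
For small $q$, the functions $\sigma_j$ are well defined and symmetric, and
\begin{equation}\label{eq:sigbd}
\|\sigma_j\|_\infty\le Bq\ga_j^b,\qquad|\sigma_j|_r\le Bq\ga_j^{b+\nu-r},
\end{equation}
with a constant $B$. At the allowed momenta, the two--point function of the discretized model is $(D_0^{-1}+\sigma_0)^{-1}$.
\end{proposition}

\begin{proof}
Put $N_j(F)=\|F\|_\infty+\ga_j^r|F|_r$. By the interpolation inequalities for H\"older norms and by scaling, $N_j(F\tilde F)\le CN_j(F)N_j(\tilde F)$. Proposition \ref{pr:cov} gives $N_j(C_j)\le C/\ga_j$.

Assume \eqref{eq:sigbd} for $j+1$. Both exponents in \eqref{eq:sigbd} are positive. So, if $B$ is large, \eqref{eq:Qreg} shows that $\sigma'_j$ obeys the bounds \eqref{eq:sigbd} for $j$, with $B-1$ in place of $B$. In particular, $N_j(\sigma'_j)\le2Bq\ga_j^b$. The series $\sigma_j-\sigma'_j=\sum_{n\ge1}\sigma'_j(C_j\sigma'_j)^n$ has symmetric terms. By \eqref{eq:exp}, it converges for small $q$, and
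$$
N_j(\sigma_j-\sigma'_j)\le CB^2q^2\ga_j^{2b-1}\le q\ga_j^{b+\nu}.
$$
This proves \eqref{eq:sigbd}.

Let $\bar\psi T_j\psi$ be the quadratic term of $-\log(\mu_{D_j}*e^{-W_j})$. We claim that, at the allowed momenta,
\begin{equation}\label{eq:T}
T_j(1+D_j\sigma_j)=\sigma_j .
\end{equation}
For large $j$ both sides vanish. By \eqref{eq:split} and \eqref{eq:square},
$$
T_j=Q_j(1+D'_jQ_j)^{-1}+(1+Q_jD'_j)^{-1}T_{j+1}(1+D'_jQ_j)^{-1}.
$$
Multiply on the right by $1+D'_j\sigma'_j=(1+D'_jQ_j)(1+D_{j+1}\sigma_{j+1})$ and use \eqref{eq:T} for $j+1$. This gives
$$
T_j(1+D'_j\sigma'_j)=Q_j+\big(Q_jD_{j+1}+(1+Q_jD'_j)^{-1}\big)\sigma_{j+1}=\sigma'_j .
$$
Since $1+D_j\sigma_j=(1+D'_j\sigma'_j)(1-C_j\sigma'_j)^{-1}$, the claim follows for $j$.

The two--point function is $D_0-D_0T_0D_0$. By \eqref{eq:T}, its product with $D_0^{-1}+\sigma_0$ is the identity.
\end{proof}

\subsection{Removal of the cutoffs}

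\begin{lemma}\label{le:lim}
As $\eps\to0$ and $\beta\to\infty$ jointly, with $L\ge\beta$, each $F_j^{(1)}$ converges, and $\sigma_0$ converges locally uniformly.
\end{lemma}

\begin{proof}
Consider a kernel of degree $m$ with fixed discrete indices. Put its first point at the origin and the others in the centred box. Multiplied by $\eps^{m-1}$, the kernel defines a complex measure on $(\R\times\Z^3)^{m-1}$. For fixed $j$ and $m$, the measures that belong to $W_j$ and $W'_j$ have bounded total variation and are tight, by the weighted bounds. We show by induction on $j$ that they converge when tested against bounded continuous functions. This is clear for $W_0$.

The expansion of $W'_j$ in powers of $W_j$ converges uniformly, by Lemma \ref{le:step}. The last statement of that lemma allows us, at each fixed order, to discard vertices of large degree. We are left with finitely many connected Feynman graphs.

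In each graph choose a spanning tree. Take as integration variables the relative positions within the vertices and the displacements along the tree lines. The remaining lines are uniformly bounded, by the determinant bound. The weights $w_j$ show that configurations of large diameter contribute uniformly little. In particular, those that wind around the torus disappear in the limit. So it suffices to control $C_j(x)$ on bounded sets.

For $j=0$, write $C_0=D_0-D'_0$. The kernel of $D_0$ is a Riemann sum over $\bk$ of an explicit bounded function of $t$ and $h(\bk)$. The kernel of $D'_0$ is a Riemann sum over $k$. In both sums, momenta near the singular set contribute uniformly little, by Hypothesis V and Lemma \ref{le:shell}. Hence $C_0(x)$ converges locally uniformly, to a function that is continuous on $t>0$ and on $t<0$. All fields of a vertex of $W_0$ have the same time. So each graph is a Riemann sum, over the times of its vertices, of a bounded and piecewise continuous function, and it converges.

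For $j\ge1$, the inductive hypothesis implies that the symbols $Q_i$, $i<j$, converge locally uniformly. Hence $X_j$, $X_{j+1}$ and the symbol $C_j$ converge uniformly. They are uniformly Lipschitz and are supported in a fixed compact set. So $C_j(x)$ converges locally uniformly to a continuous function. Each graph is then the integral of a bounded, locally uniformly convergent function against a product of tight, convergent measures, and it converges.

This completes the induction. In particular, $F_j^{(1)}$ and the symbols $Q_j$ and $C_j$ converge for every $j$. On the set allowed by \eqref{eq:sigbd}, the map $\sigma_{j+1}\mapsto\sigma_j$ in \eqref{eq:sigma} has the Lipschitz constant $1+Cq\ga_j^{b-1}$, pointwise in $k$. The product of these constants is finite. So replacing $\sigma_n$ by $0$ changes $\sigma_0$ by $O(\ga_n^b)$, uniformly in the cutoffs. For fixed $n$ the truncated recursion converges, and therefore so does $\sigma_0$.
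\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Propositions \ref{pr:flow} and \ref{pr:self} give $\|\sigma_0\|_{C^r}\le C|U|$. At fixed $\beta$ and $L$, let $\Sigma_{\beta,L}$ be a locally uniform limit point of $\sigma_0$ as $\eps\to0$. It is symmetric and obeys the same bound. Since $D_0^{-1}\to K_0$, the formula for $S_{\beta,L}$ follows from Proposition \ref{pr:self} and Section \ref{sec:int}.

2. By \eqref{eq:gen}, the truncated correlation of $O(x)$ and $O'(0)$ in the discretized model is $-\sum_jF_j^{(2)}(x)$. The bounds \eqref{eq:F2} are summable in $j$, and $w_j(|x|)\ge(1+|\bx|)^{r-2}$. Fatou's lemma, as $\eps\to0$, gives the bound on the time integral.

For equal times, let $\phi(t)=\langle O_\bx(t);O'\rangle$. Then $\phi'(t)=\langle[H,O]_\bx(t);O'\rangle$, and $[H,O]$ is again even and local. Apply the bound just proven to both terms in $|\phi(0)|\le\int_0^1(|\phi|+|\phi'|)\,dt$.

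3. By \eqref{eq:gen}, the expectation of an even local operator $O$ in the discretized model is $\sum_jF_j^{(1)}$. By \eqref{eq:F1} and Lemma \ref{le:lim}, it converges as $\eps\to0$ and $\beta\to\infty$ jointly. Taking $\eps\to0$ first shows that the Gibbs expectations converge. Odd operators have expectation zero.

The energy--entropy inequality for Gibbs states implies $\langle O^*[H,O]\rangle\ge-\|O\|^2/\beta$ for every local $O$. So the limit state satisfies the ground state condition $\langle O^*[H,O]\rangle\ge0$ (see \cite[Section 5.3]{BR}). Lemma \ref{le:lim} also gives the convergence of $\Sigma_{\beta,L}$. The last inequality of the theorem follows from \eqref{eq:sK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hub}]
The interaction in \eqref{eq:bip} is invariant under $SU(2)$. It is invariant under $\Theta$ because $\Theta(n_\uparrow-\frac12)=\frac12-n_\uparrow$, and likewise for the other spin. Every $g\in\cS$ has the form \eqref{eq:bip} with some matrix $\tilde A$ in place of $A$, and
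$$
s(g)=s(\tilde A)\ge|\det\tilde A|\,/\,\|\tilde A\|^{n-1}.
$$
Proposition \ref{pr:fold} therefore gives Hypothesis V for every $a\in(\frac95,2)$. Letting $a$ approach $2$ allows every $r<\frac52$. The three lattices were checked in Section \ref{sec:vol}.

Now let all zeros be regular, and let $A_U$ be the block of $h_U$. The function $\det A_U$ is within $C|U|$ of $\det A$ in $C^r$. So $0$ is a regular value of every function on the segment that joins them. The implicit function theorem gives the statements about ${\cal N}_U$, as well as $|\det A_U(\bk)|\ge C^{-1}{\rm dist}(\bk,{\cal N}_U)$. Since $s(h_U)$ is Lipschitz and vanishes on ${\cal N}_U$, it is comparable to this distance. Item 3 of the theorem completes the proof.
\end{proof}

\appendix

\section{Integrating out one covariance -- a review}\label{ap:A}

We recall the estimates of \cite{SW,PS,BP} in the form used above. A covariance $C$ has the {\em determinant bound} $\delta_C$ if
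$$
\Big|\det\big[(u_i\cdot u'_j)\,C_{m_im'_j}(x_i-x'_j)\big]_{1\le i,j\le n}\Big|\le\delta_C^{2n}
$$
for all $n$, all points and indices, and all unit vectors $u_i,u'_j$ in any Euclidean space.

\begin{lemma}\label{le:det}
\begin{itemize}
\item[(a)] $C$ has the determinant bound $\big((\beta L^3)^{-1}\sum_k\|C(k)\|\big)^{1/2}$.
\item[(b)] The sum of determinant bounds of two covariances is a determinant bound of their sum.
\item[(c)] $D_0$ has the determinant bound $\sqrt2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Gram's inequality, applied after the polar decomposition of $C(k)$. Part (b) follows by expanding the determinant of a sum into products of complementary minors, since $\sum_p\binom np^2y^{2p}z^{2n-2p}\le(y+z)^{2n}$.

For (c), write $D_0=\frac12(D_++D_-)$, where $D_\pm$ takes the limit from $\pm t>0$ as its value at $t=0$. By Wick's theorem, the determinant for $D_\pm$ is, up to a sign, a free Gibbs expectation for the one--particle Hamiltonian $h\otimes{\bf 1}$, whose second factor carries the vectors $u_i,u'_j$. The observable is a time--ordered product of $2n$ creation and annihilation operators of norm one. H\"older's inequality for traces bounds this expectation by $1$. Now use (b).
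\end{proof}

Let $\Psi(\xi)$ run over all Grassmann generators, so that $\xi$ consists of a space--time point and a discrete index. Write an even polynomial as $W=\sum_m\int W_m(\xi_1,\dots,\xi_m)\Psi(\xi_1)\cdots\Psi(\xi_m)$, with antisymmetric kernels. Let $w\ge1$ be increasing, with $w(d+d')\le w(d)w(d')$. Put
$$
\|W_m\|_w=\max_{\xi_1}\int d\xi_2\cdots d\xi_m\,w({\rm diam}\{x_1,\dots,x_m\})\,|W_m(\xi_1,\dots,\xi_m)|
$$
and $\|W\|_{w,\la}=\sum_{m\ge1}\la^m\|W_m\|_w$. A different field weight $\la'$ for the sources is introduced by substituting $\zeta\to(\la'/\la)\zeta$, $\bar\zeta\to(\la'/\la)\bar\zeta$. This substitution commutes with integration over $\psi,\bar\psi$.

\begin{lemma}\label{le:step}
Let $C$ have a determinant bound $\delta_C\le\la/4$, and put $\alpha=\int dx\,w(|x|)\sum_{m,n}|C_{mn}(x)|$. If $256\,\alpha\|W\|_{w,\la}\le\la^2$, then $\mu_C*e^{-W}={\rm const}\;e^{-W'}$ with a nonzero constant, and
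$$
\|W'\|_{w,\la/2}\le2\|W\|_{w,\la}.
$$
The term of order $n$ in $W$ has norm at most $2^{1-n}\|W\|_{w,\la}$. At fixed $n$, the contribution of vertices of degree larger than $m_0$ tends to zero as $m_0\to\infty$, uniformly over all $C$ and $W$ that satisfy these hypotheses with $\la$ fixed and $\alpha$ and $\|W\|_{w,\la}$ bounded.
\end{lemma}

\begin{proof}
We use the tree formula for truncated expectations \cite{SW}. It writes the term of order $n$ as $1/n!$ times a sum over trees on $n$ labelled copies of $W$. Each edge of the tree is a contraction with $C$. The fields not used by the tree are either left external or contracted in a determinant of the above form, which is averaged over the unit vectors with a probability measure.

Let $\phi(y)=\sum_{m\ge1}y^m\|W_m\|_w$. The diameter of the external points is at most the sum of the diameters of the vertices and the lengths of the tree lines. So the weight $w$ can be distributed over these. Root the tree at the vertex that carries the fixed external point, and integrate from the leaves inwards. A tree with degrees $d_1,\dots,d_n$ contributes at most
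$$
\alpha^{n-1}\prod_i\phi^{(d_i)}(\tfrac\la2+\delta_C)\le\alpha^{n-1}\prod_i\phi^{(d_i)}(\tfrac{3\la}4)\le\alpha^{n-1}\Big(\frac4\la\Big)^{2n-2}\phi(\la)^n\prod_id_i! .
$$
For $n\ge2$, Cayley's formula gives
$$
\sum_{\rm trees}\prod_id_i!=(n-2)!\binom{3n-3}{2n-1}\le n!\,8^{n-1}.
$$
So the term of order $n$ is at most $\phi(\la)\big(128\,\alpha\phi(\la)/\la^2\big)^{n-1}$, and this also holds for $n=1$. The series for the constant term converges for the same reason, with an extra volume factor. Replacing $W$ by $zW$ and continuing analytically to $z=1$ proves the identity for $\mu_C*e^{-W}$.

Finally, the terms of degree $m>m_0$ contribute at most $\phi(\la)\la^{-d}\sup_{m>m_0}m^d(3/4)^{m-d}$ to $\phi^{(d)}(3\la/4)$. This proves the last statement.
\end{proof}

\end{document}
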